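\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Unitary area measures and double forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Wannerer's presentation of the algebra of dual unitary area measures, including the explicit form of the generators. For every group acting transitively on the unit sphere, this algebra is realized inside a finite-dimensional exterior algebra by exponentiating the matrix of radii of curvature. For the unitary group, the relations then follow from one determinant identity. The resulting algebra is the cohomology ring of the product of a complex Grassmannian and a projective line.
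\end{abstract}

\maketitle

\section{Introduction}

How is the surface area of $K+gL$ distributed over the normal directions, if $K,L\subset\RR^n$ are convex bodies and $g$ is a random rotation? Schneider \cite{schneider75} answered this in terms of the classical area measures $S_i$: for Borel subsets $U,U'$ of the unit sphere,
\begin{equation}\label{eq:schneider}
\int_{SO(n)} S_{n-1}(K+gL,U\cap gU')\,dg=\frac1{n\omega_n}\sum_{i+j=n-1}\binom{n-1}{i}S_i(K,U)\,S_j(L,U').
\end{equation}
Throughout, $\omega_k$ is the volume of the unit ball in $\RR^k$, and Haar measures have total mass one.

Wannerer \cite{wannerer14} showed that formulas of this type exist for every closed, connected group $G$ of rotations that is transitive on the sphere. On the space $\Area^G$ of $G$-invariant area measures, whose definition we recall in Section~\ref{sec:existence}, there is a linear map $A\colon\Area^G\to\Area^G\otimes\Area^G$ with
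\begin{equation}\label{eq:A}
A(\Psi)(K,U;L,U')=\int_G\Psi(K+gL,U\cap gU')\,dg.
\end{equation}
The transpose of $A$ makes the dual space $\Area^{G*}$ a commutative algebra. His main theorem determines this algebra for the unitary group acting on $\CC^n$. Define $f_k,p_k,q_k\in\RR[s,t]$ by
$$\log(1+tx+sx^2)=\sum_{k\geq0} f_kx^k,\qquad \frac1{1+tx+sx^2}=\sum_{k\geq0} p_kx^k,\qquad -\frac1{(1+tx+sx^2)^2}=\sum_{k\geq0} q_kx^k,$$
and let $B_{k,q}^*,\Gamma_{k,q}^*$ be dual to the standard basis $B_{k,q},\Gamma_{k,q}$ of $\Area^{U(n)}$ (see Section~\ref{sec:proofA}).

\begin{theoremA}[Wannerer \cite{wannerer14}]
Let $I_n=(f_{n+1},\,f_{n+2},\,p_n-q_{n-1}v,\,p_nv,\,v^2)\subset\RR[s,t,v]$. The assignment
$$t\mapsto\bar t:=\frac{2\omega_{2n-2}}{\omega_{2n-1}}(B_{1,0}^*+\Gamma_{1,0}^*),\qquad s\mapsto \bar s:=\frac n\pi\Gamma_{2,1}^*,\qquad v\mapsto\bar v:=\frac{2\omega_{2n-2}}{\omega_{2n-1}}B_{1,0}^*$$
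induces an isomorphism of algebras $\RR[s,t,v]/I_n\cong\Area^{U(n)*}$. For $n=1$, read $\Gamma_{1,0}^*=\Gamma_{2,1}^*=0$.
\end{theoremA}

The original proof draws on much of algebraic integral geometry. The relations $f_{n+1}$ and $f_{n+2}$ come from Fu's theorem on unitary valuations \cite{fu06}. The next two relations and the dimension count come from the module structure of $\Area^{U(n)}$ \cite{wannerer_module}, which builds on the work of Bernig and Fu \cite{bernig_fu06,bernig_fu11}. The relation $\bar v^2=0$ is obtained from kinematic formulas for tensor valuations and several explicit Rumin differentials.

Later, Solanes \cite{solanes17} expressed the unitary kinematic formula for the surface area measure through the global one. Bernig \cite{bernig19} showed that, for every $G$, the product on $\Area^{G*}$ is induced by a convolution of dual area measures, which is a wedge product of forms up to Hodge stars; see \cite{abardia_bernig21} for an extension to flag area measures. His proof again passes through tensor valuations, and it requires the injectivity of the higher moment maps. He then derived all local unitary formulas from the global formulas of \cite{bernig_fu11}.

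In this article we prove Theorem~A without any of these results. We use only the basic properties of the normal cycle and the first fundamental theorem of invariant theory for the unitary group.

The idea is that matrices of radii of curvature add under Minkowski addition, so that their exponentials multiply. Let $V$ be a euclidean vector space, $o\in V$ a unit vector, and $w_1,\dots,w_d$ an orthonormal basis of $W=o^\perp$. In the exterior algebra $E=\Lambda(W\oplus W)$ write $a(w)=(w,0)$ and $b(w)=(0,w)$. To each $X$ in the space $\Sym(W)$ of symmetric endomorphisms of $W$ we attach the element
$$\widehat X=\sum_{i,j}X_{ij}\,a(w_i)\,b(w_j)\in E,$$
which does not depend on the basis. Let $\calC\subset E$ be the commutative unital algebra generated by these elements, graded by $\deg\widehat X=1$. It is a classical object, namely the algebra of symmetric double forms satisfying the first Bianchi identity; see \cite{kulkarni72,labbi13}.

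\begin{theoremB}
Let $\dim V\geq2$, let $G\subset SO(V)$ be a closed subgroup that is transitive on the unit sphere, and let $H\subset G$ be the stabilizer of $o$. Then there is a unique linear map $A$ satisfying \eqref{eq:A}, and $\Area^{G*}$ is isomorphic, as a graded algebra, to the algebra of invariants $\calC^H$.
\end{theoremB}

That the kinematic product is a wedge product is Bernig's insight \cite[Theorem~2]{bernig19}. Theorem~B is a version of it at a single point of the sphere, and what we contribute is the proof in Section~\ref{sec:existence}, which comes down to one substitution in a Haar integral.

In Section~\ref{sec:unitary} we treat $G=U(n)$. There $\bar v$ is a product of two vectors in $E$, so $\bar v^2=0$ is automatic, while $\bar t-\bar v$ and $\bar s$ are the trace and the determinant of a $2\times2$ matrix with entries in $E\otimes\CC$. The variable $t-v$ also simplifies the ideal:
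\begin{equation}\label{eq:ideal}
I_n=\big(p_n(s,t-v),\ p_{n+1}(s,t-v),\ v^2\big).
\end{equation}
Now $\RR[s,t]/(p_n,p_{n+1})$ is the usual presentation of the cohomology of the Grassmannian of $2$-planes in $\CC^{n+1}$ \cite[\S23]{bott_tu82}. Thus
$$\Area^{U(n)*}\cong H^*\big(\mathrm{Gr}_2(\CC^{n+1})\times\CC P^1;\RR\big).$$
The splitting off of the second factor is implicit in \cite[Theorem~3]{bernig19}; the identification of the first does not seem to have been noted before. In Section~\ref{sec:explicit} it leads to a basis in which every kinematic coefficient is $0$ or $1$.

\section{Kinematic formulas and double forms}\label{sec:existence}

This section contains the proof of Theorem~B, whose notation we keep. We orient $V$, give the unit sphere $S\subset V$ the boundary orientation, and take $w_1,\dots,w_d$ to be a positive basis of $W=T_oS$. The surface area of $S$ is denoted by $|S|$.

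The normal cycle $N(K)\subset V\times S$ of a convex body $K$ is the naturally oriented set of pairs formed by a boundary point and an outer unit normal at that point. The space $\Area^G$ consists of the maps
$$\Psi(K,U)=\int_{N(K)\cap(V\times U)}\omega,\qquad U\subset S\text{ a Borel set},$$
where $\omega$ is a smooth $d$-form on $V\times S$ invariant under $G\ltimes V$. It is graded by the degree of homogeneity in $K$. We write $\Psi(K,\phi)$ for the integral of a function $\phi$ on $S$ against $\Psi(K,\cdot)$.

Call $K$ \emph{smooth} if its boundary is a smooth hypersurface with positive principal curvatures. Smooth bodies are dense among all convex bodies, and sums of smooth bodies are smooth. We need two standard facts; see \cite[\S2.5]{schneider14} and \cite[\S2.1]{alesker_fu08}.
\begin{itemize}
\item[(N1)] If $K$ is smooth with support function $h_K$, then $u\mapsto(\nabla h_K(u),u)$ is an orientation preserving diffeomorphism $S\to N(K)$.
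\item[(N2)] The measure $\Psi(K,\cdot)$ depends weakly continuously on $K$, and its total variation is bounded as $K$ ranges over the bodies in a fixed ball.
\end{itemize}

\subsection{Area measures and minors}

For smooth $K$ let $R(K)\in\Sym(W)$ be the Hessian of $h_K$ at $o$, restricted to $W$. Then
\begin{equation}\label{eq:R}
R(K+L)=R(K)+R(L),\qquad R(hK)=hR(K)h^{-1}\quad(h\in H).
\end{equation}
Every positive definite $X$ is of the form $R(K)$: take the ellipsoid with $h_K(\lambda o+w)^2=\lambda^2+\langle Xw,w\rangle$.

The next lemma is the familiar passage from forms to minors of a Hessian; compare \cite{knoerr24} for convex functions. The constant $1$ counts as a minor.

\begin{lemma}\label{lem:minors}
If $\Psi\in\Area^G$ is represented by $\omega$, then the polynomial
\begin{equation}\label{eq:P}
P_\Psi(X)=|S|\;\omega_{(0,o)}\big((Xw_1,w_1),\dots,(Xw_d,w_d)\big),\qquad X\in\Sym(W),
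\end{equation}
depends only on $\Psi$, and for smooth $K$ and continuous $\phi$,
\begin{equation}\label{eq:density}
\Psi(K,\phi)=\int_G\phi(go)\,P_\Psi\big(R(g^{-1}K)\big)\,dg.
\end{equation}
The map $\Psi\mapsto P_\Psi$ is an isomorphism onto the space of $H$-invariant linear combinations of minors of $X$.
\end{lemma}

\begin{proof}
Let $P$ be the right-hand side of \eqref{eq:P}. By (N1), the measure $\Psi(K,\cdot)$ has a continuous density with respect to the uniform probability measure, and its value at $o$ is $P(R(K))$. Hence $\Psi$ determines $P$. Since $\Psi(gK,gU)=\Psi(K,U)$, the value of the density at $go$ is $P(R(g^{-1}K))$. This gives \eqref{eq:density} and, on taking $g\in H$, the invariance of $P$. By \eqref{eq:density} and (N2), $P$ determines $\Psi$.

If $\omega_{(0,o)}$ is allowed to range over all of $\Lambda^d(V\oplus W)^*$, then $P$ ranges over the span of the maximal minors of the $2d\times d$ matrix $\binom{X}{I}$. Up to sign, these are exactly the minors of $X$. The map $\omega_{(0,o)}\mapsto P$ is $H$-equivariant, because $H\subset SO(W)$. By averaging, each invariant $P$ therefore comes from an $H$-invariant element of $\Lambda^d(V\oplus W)^*$. Such an element extends to an invariant form on $V\times S=(G\ltimes V)/H$.
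\end{proof}

\subsection{Proof of Theorem B}

The coefficients of $\exp\widehat X$ are precisely the minors of $X$:
\begin{align*}
\exp\widehat X&=\prod_{i=1}^d\big(1+a(w_i)\,b(Xw_i)\big)\\
&=\sum_{k=0}^d\ \sum_{\substack{i_1<\dots<i_k\\ j_1<\dots<j_k}}\det(X_{i_pj_q})_{p,q=1}^k\ a(w_{i_1})b(w_{j_1})\cdots a(w_{i_k})b(w_{j_k}).
\end{align*}
Moreover, these exponentials span $\calC$. Indeed, their span contains every power $\widehat X^k$ by scaling, and hence every product $\widehat X_1\cdots\widehat X_k$ by polarization. So each linear combination of minors equals $\ell(\exp\widehat X)$ for a unique $\ell\in\calC^*$. As $h\widehat X=\widehat{hXh^{-1}}$ for $h\in H$, Lemma~\ref{lem:minors} says that the rule
\begin{equation}\label{eq:pairing}
\langle\exp\widehat X,\Psi\rangle=P_\Psi(X)
\end{equation}
identifies $\Area^G$ with the space of $H$-invariant linear functionals on $\calC$. Restriction maps this space isomorphically onto $(\calC^H)^*$, the inverse being composition with the average over $H$. From now on we identify the graded vector spaces $\Area^{G*}$ and $\calC^H$ in this way.

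\begin{proof}[Conclusion of the proof of Theorem~B]
Let $A$ be the transpose of the multiplication in $\calC^H$. We have to verify \eqref{eq:A}. Uniqueness is clear, since an element of $\Area^G\otimes\Area^G$ is determined by its values.

For smooth $K$ and continuous $\phi$ put
$$\rho(K)=\exp\widehat{R(K)},\qquad M(K,\phi)=\int_G\phi(go)\,\rho(g^{-1}K)\,dg.$$
By \eqref{eq:R}, we have $\rho(K+L)=\rho(K)\rho(L)$ and $\rho(hK)=h\rho(K)$. Replacing $g$ by $gh$ shows that $M(K,\phi)\in\calC^H$, and \eqref{eq:density} reads $\Psi(K,\phi)=\langle M(K,\phi),\Psi\rangle$. Write $g\psi=\psi\circ g^{-1}$. The substitution $g_2=g^{-1}g_1$ gives
\begin{align*}
\int_GM(K+gL,\phi\cdot g\psi)\,dg&=\int_G\int_G\phi(g_1o)\,\psi(g^{-1}g_1o)\,\rho(g_1^{-1}K)\,\rho(g_1^{-1}gL)\,dg\,dg_1\\
&=M(K,\phi)\,M(L,\psi).
\end{align*}
Pairing with $\Psi$, we obtain
$$\int_G\Psi(K+gL,\phi\cdot g\psi)\,dg=A(\Psi)(K,\phi;L,\psi)$$
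for smooth $K,L$ and continuous $\phi,\psi$. By (N2) and dominated convergence, this identity extends to all convex bodies. For the same reason it is preserved under bounded pointwise limits in $\phi$ and in $\psi$. Hence it holds for all bounded Borel functions, and \eqref{eq:A} follows.
\end{proof}

\section{The algebra \texorpdfstring{$\Area^{U(n)*}$}{Area U(n)*}}\label{sec:unitary}

Now let $V=\CC^n$ and $G=U(n)$, and put $m=n-1$. Denote by $J$ the complex structure and by $e_0,\dots,e_m$ the standard basis, and choose $o=e_0$. Then $H=U(m)$, and $W=\RR Je_0\oplus\CC^m$ has the positive basis $Je_0,e_1,Je_1,\dots,e_m,Je_m$.

\subsection{Generators}

We extend $a$ and $b$ to complex linear maps $W\otimes\CC\to E_\CC=E\otimes\CC$. The vectors $\varepsilon_j=(e_j-\ii Je_j)/\sqrt2$, $1\leq j\leq m$, span the standard representation $F$ of $H$, and their conjugates form the dual basis of a copy of $F^*$. Put
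$$a_0=a(Je_0),\qquad b_0=b(Je_0),\qquad a_j=a(\varepsilon_j),\qquad b_j=b(\varepsilon_j).$$
Then $E_\CC$ is the exterior algebra on $a_0$, $b_0$ and the entries of the matrices
$$Z=\begin{pmatrix}a_1&\cdots&a_m\\ b_1&\cdots&b_m\end{pmatrix},\qquad Z'=\begin{pmatrix}\bar b_1&-\bar a_1\\ \vdots&\vdots\\ \bar b_m&-\bar a_m\end{pmatrix}.$$
The entries of the $2\times2$ matrix $\Omega=ZZ'$ are even and therefore commute. We define
$$\nu=a_0b_0,\qquad c_1=\tr\Omega,\qquad c_2=\det\Omega.$$

\begin{lemma}\label{lem:generators}
The algebra $\calC^H$ is generated by $\nu$, $c_1$, and $c_2$.
\end{lemma}

\begin{proof}
The three elements are $H$-invariant, and we first check that they lie in $\calC$. If $\Pi_0$ and $\Pi$ are the orthogonal projections of $W$ onto $\RR Je_0$ and $\CC^m$, then
\begin{equation}\label{eq:c1}
\nu=\widehat\Pi_0,\qquad c_1=\sum_{j=1}^m(a_j\bar b_j+\bar a_jb_j)=\widehat\Pi.
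\end{equation}
Define $Y_{jk},Y_{jk}'\in\Sym(W)$ by $Y_{jk}+\ii Y_{jk}'=\varepsilon_j\varepsilon_k^{T}+\varepsilon_k\varepsilon_j^{T}$. Then
\begin{equation}\label{eq:c2}
\begin{aligned}
c_2&=\sum_{j,k=1}^m(a_j\bar b_j\,\bar a_kb_k+a_j\bar a_j\,b_k\bar b_k)\\
&=-\frac12\sum_{j,k=1}^m(a_jb_k+a_kb_j)(\bar a_j\bar b_k+\bar a_k\bar b_j)=-\frac12\sum_{j,k=1}^m\Big(\widehat{Y_{jk}}^{\,2}+\widehat{Y_{jk}'}^{\,2}\Big).
\end{aligned}
\end{equation}

For the converse, recall the first fundamental theorem \cite[\S5.3]{goodman_wallach09}: the $U(m)$-invariants in $F^{\otimes k}\otimes (F^*)^{\otimes l}$ vanish if $k\neq l$, and for $k=l$ they are spanned by the tensors obtained from $(\sum_j\varepsilon_j\otimes\bar\varepsilon_j)^{\otimes k}$ by permuting factors. By averaging, every invariant of an exterior algebra lifts to an invariant of the tensor algebra. Hence $E_\CC^H$ is generated by $a_0$, $b_0$, and the four entries of $\Omega$. An element $c\in\calC^H$ is even, so
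\begin{equation}\label{eq:c}
c=\varphi(\Omega)+\nu\,\varphi'(\Omega)
\end{equation}
for some polynomials $\varphi,\varphi'$ on the space of complex $2\times2$ matrices.

For $T\in SU(2)$ consider the complex linear automorphism of $E_\CC$ given by the substitution
$$\begin{pmatrix}a(w)\\ b(w)\end{pmatrix}\mapsto T\begin{pmatrix}a(w)\\ b(w)\end{pmatrix},\qquad w\in W\otimes\CC.$$
It multiplies $a(w)b(w')-b(w)a(w')=a(w)b(w')+a(w')b(w)$ by $\det T=1$, and so fixes $\calC$ pointwise. It sends $Z$ to $TZ$ and $Z'$ to $Z'T^{-1}$, hence $\Omega$ to $T\Omega T^{-1}$. After averaging \eqref{eq:c} over $T$, we may thus assume that $\varphi$ and $\varphi'$ are invariant under conjugation by $SU(2)$. On hermitian matrices, and hence everywhere, they are then polynomials in the trace and the determinant. So $c$ is a complex polynomial in the real elements $\nu,c_1,c_2$, and we take its real part.
\end{proof}

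\subsection{Relations}

We grade $\RR[s,t,v]$ by $\deg s=2$ and $\deg t=\deg v=1$. The polynomial $p_j$ is homogeneous of degree $j$, and with $p_{-1}=0$ and $p_0=1$ we have
\begin{equation}\label{eq:recurrence}
p_{j+1}+tp_j+sp_{j-1}=0,\qquad j\geq0.
\end{equation}

\begin{proposition}\label{prop:presentation}
The homomorphism $\RR[s,t,v]\to\calC^H$ with $(s,t,v)\mapsto(c_2,c_1,\nu)$ is surjective, and its kernel is $(p_n,p_{n+1},v^2)$. The images of $s^ip_j$ and $vs^ip_j$, where $i,j\geq0$ and $i+j\leq m$, form a basis of $\calC^H$.
\end{proposition}

\begin{proof}
Surjectivity is Lemma~\ref{lem:generators}, and clearly $\nu^2=0$. The other two relations follow from a standard identity of superalgebra (see \cite{berezin87}), whose proof we recall. The entries of $Z$ and $Z'$ anticommute, so moving the first factor of each monomial to the end gives $\tr\big((ZZ')^k\big)=-\tr\big((Z'Z)^k\big)$ for $k\geq1$. The formal identity $\det(1+xN)=\exp\tr\log(1+xN)$, applied over the even part of $E_\CC$, yields
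$$\sum_{k\geq0}p_k(c_2,c_1)\,x^k=\det(1+xZZ')^{-1}=\det(1+xZ'Z).$$
Since $Z'Z$ is an $m\times m$ matrix, $p_k(c_2,c_1)=0$ for $k>m$.

Next we find a spanning set of $Q=\RR[s,t]/(p_{m+1},p_{m+2})$. By \eqref{eq:recurrence}, $p_j=0$ in $Q$ for all $j>m$, and $s^ip_j=-s^{i-1}(p_{j+2}+tp_{j+1})$ for $i\geq1$. Induction on $i$ gives
\begin{equation}\label{eq:vanishing}
s^ip_j=0\ \text{ in }Q\qquad\text{if }i+j>m.
\end{equation}
As a polynomial in $t$, $p_j$ has leading term $(-t)^j$. Hence the $s^ip_j$ span $\RR[s,t]$, and those with $i+j\leq m$ span $Q$. Since $c_1$ and $c_2$ do not involve $a_0$ and $b_0$, it only remains to show that the images of these elements in $\calC$ are linearly independent.

The only one of them of degree $2m$ is $s^m$, so $c_1^{2m}$ is a multiple of $c_2^m$. By \eqref{eq:c1},
$$c_1^{2m}=(2m)!\prod_{j=1}^ma(e_j)\,b(e_j)\,a(Je_j)\,b(Je_j)\neq0,$$
and therefore $c_2^m\neq0$. Suppose now that a nontrivial combination $\varphi$ of the spanning elements maps to zero. We may take it to be homogeneous, say $\varphi=\sum_i\lambda_is^ip_{k-2i}$. Let $i$ be the largest index with $\lambda_i\neq0$, and put $j=k-2i$. By \eqref{eq:vanishing}, multiplication by $s^{m-i-j}$ kills all other terms, so that $s^{m-i-j}\varphi=\lambda_is^{m-j}p_j$ in $Q$. By \eqref{eq:recurrence} and \eqref{eq:vanishing}, we also have $-ts^{m-l}p_l=s^{m-l+1}p_{l-1}$ for $1\leq l\leq m$. Thus
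$$(-t)^js^{m-i-j}\varphi=\lambda_is^m\quad\text{in }Q,$$
which contradicts $c_2^m\neq0$.
\end{proof}

We remark that $\Omega$ can be viewed, up to a constant factor, as the curvature matrix of the tautological bundle at a point of $\mathrm{Gr}_2(\CC^{n+1})$, with Chern forms $c_1$ and $c_2$. The determinant identity above is then the Whitney sum formula for this bundle and its orthogonal complement.

\subsection{Proof of Theorem A}\label{sec:proofA}

What is left is to translate Proposition~\ref{prop:presentation} into the notation of Theorem~A. We start with the ideal.

\begin{lemma}\label{lem:ideal}
The ideal $I_n$ is given by \eqref{eq:ideal}.
\end{lemma}

\begin{proof}
Differentiating the generating series with respect to $t$ and $x$ shows that, for $k\geq1$,
$$\partial_tf_k=p_{k-1},\qquad \partial_tp_k=q_{k-1},\qquad kf_k=-2p_k-tp_{k-1}.$$
We compute modulo $v^2$ and write a tilde for evaluation at $(s,t-v)$. Taylor's formula gives $p_n-q_{n-1}v=\tilde p_n$, $p_nv=\tilde p_nv$, and
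\begin{equation}\label{eq:f}
kf_k=k\tilde f_k+kv\tilde p_{k-1}=-2\tilde p_k-\big(t-(k+1)v\big)\tilde p_{k-1}.
\end{equation}
Taking $k=n+1$, we see that $(\tilde p_n,f_{n+1})=(\tilde p_n,\tilde p_{n+1})$. This ideal contains $p_nv$. It contains $\tilde p_{n+2}$ by \eqref{eq:recurrence}, and hence $f_{n+2}$ by \eqref{eq:f}.
\end{proof}

This already proves that $\Area^{U(n)*}\cong\RR[s,t,v]/I_n$. To identify the generators, we recall the definition of the standard basis from \cite{bernig_fu11,wannerer_module}; the underlying forms go back to Park \cite{park02}. With coordinates $x_j+\ii y_j$ on $V$ and $\xi_j+\ii\eta_j$ on $S$, $0\leq j\leq m$, put
\begin{gather*}
\beta=\sum(\xi_j\,dy_j-\eta_j\,dx_j),\qquad\gamma=\sum(\xi_j\,d\eta_j-\eta_j\,d\xi_j),\\
\theta_0=\sum d\xi_j\wedge d\eta_j,\qquad\theta_1=\sum(dx_j\wedge d\eta_j-dy_j\wedge d\xi_j),\qquad\theta_2=\sum dx_j\wedge dy_j.
\end{gather*}
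The area measures $B_{k,q}$ and $\Gamma_{k,q}$ have degree $k$. They are represented by
$$\frac{\beta\wedge\theta_0^{n-k+q}\wedge\theta_1^{k-2q-1}\wedge\theta_2^q}{q!\,(n-k+q)!\,(k-2q)!\,\omega_{2n-k}}\qquad\text{and}\qquad\frac{\gamma\wedge\theta_0^{n-k+q-1}\wedge\theta_1^{k-2q}\wedge\theta_2^q}{2\,q!\,(n-k+q)!\,(k-2q)!\,\omega_{2n-k}},$$
respectively, and are defined whenever the exponents are nonnegative.

\begin{lemma}\label{lem:constants}
We have $\nu=\pi\bar v$, $c_1=\pi(\bar t-\bar v)$, and $c_2=\pi^2\bar s$.
\end{lemma}

\begin{proof}
Let $X=\operatorname{diag}(r_0,r_1,r_1',\dots,r_m,r_m')$ in the basis $Je_0,e_1,Je_1,\dots,e_m,Je_m$, and put $\tau_j=d\xi_j\wedge d\eta_j$. At the point $(0,o)$, the map $w\mapsto(Xw,w)$ pulls $\beta,\gamma,\theta_0,\theta_1,\theta_2$ back to
$$r_0\,d\eta_0,\qquad d\eta_0,\qquad\sum\tau_j,\qquad\sum(r_j+r_j')\tau_j,\qquad\sum r_jr_j'\tau_j,$$
where from now on indices run from $1$ to $m$. Put $\kappa=2\omega_{2n-2}/\omega_{2n-1}$. As $|S|=2\pi\omega_{2n-2}$, formula \eqref{eq:P} gives the following polynomials for the basis elements of degrees one and two:
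\begin{gather*}
P_{B_{1,0}}=\pi\kappa\,r_0,\qquad P_{\Gamma_{1,0}}=\frac{\pi\kappa}{2m}\sum(r_j+r_j'),\qquad P_{\Gamma_{2,1}}=\frac\pi m\sum r_jr_j',\\
P_{B_{2,0}}=\pi r_0\sum(r_j+r_j'),\qquad P_{\Gamma_{2,0}}=\frac\pi{m-1}\sum_{j<k}(r_j+r_j')(r_k+r_k').
\end{gather*}
Here $\Gamma_{2,0}$ is absent if $n=2$. If $n=1$, only $B_{1,0}$ is present and $c_1=c_2=0$.

By \eqref{eq:pairing}, $\langle\widehat X^k,\Psi\rangle$ equals $k!\,P_\Psi(X)$ if $\Psi$ has degree $k$, and it vanishes if $\Psi$ has another degree. Hence \eqref{eq:c1} gives $\nu=\pi\kappa B_{1,0}^*$ and $c_1=\pi\kappa\Gamma_{1,0}^*$.

Let $Y$ be one of the matrices $Y_{jk},Y_{jk}'$. It annihilates $Je_0$, and it anticommutes with $J$ on $\CC^m$ because $J\varepsilon_j=\ii\varepsilon_j$ and $J^T=-J$. So $Ye=re$ implies $YJe=-rJe$ for $e\in\CC^m$. Splitting off one such complex line at a time, we find that $Y$ is $H$-conjugate to a diagonal matrix with $r_0=0$ and $r_j'=-r_j$. Therefore
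$$P_{B_{2,0}}(Y)=P_{\Gamma_{2,0}}(Y)=0,\qquad P_{\Gamma_{2,1}}(Y)=-\frac\pi{2m}\tr(Y^2).$$
The $\varepsilon_j$ are orthonormal for the hermitian inner product, so $\tr(Y_{jk}^2)+\tr(Y_{jk}'^{\,2})=2+2\delta_{jk}$. Now \eqref{eq:c2} gives
\[c_2=\frac\pi{2m}\,(2m^2+2m)\,\Gamma_{2,1}^*=\pi n\,\Gamma_{2,1}^*.\qedhere\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~A]
By Theorem~B and Lemma~\ref{lem:constants}, the homomorphism in question is the map $\RR[s,t,v]\to\calC^H$ that sends $s$, $t-v$, $v$ to $c_2/\pi^2$, $c_1/\pi$, $\nu/\pi$. By Proposition~\ref{prop:presentation} and the homogeneity of the relations, it is surjective with kernel $(p_n(s,t-v),p_{n+1}(s,t-v),v^2)$. By Lemma~\ref{lem:ideal}, this kernel is $I_n$.
\end{proof}

\section{Explicit kinematic formulas}\label{sec:explicit}

Nijenhuis \cite{nijenhuis74} observed that, in a suitable normalization, all coefficients of the classical kinematic formulas are $0$ or $1$. We close with an analogue for unitary area measures. Let $\Psi_{i,j},\Psi_{i,j}'$, where $i,j\geq0$ and $i+j\leq n-1$, be the basis of $\Area^{U(n)}$ dual to the basis $c_2^i\,p_j(c_2,c_1)$, $\nu c_2^i\,p_j(c_2,c_1)$ of Proposition~\ref{prop:presentation}.

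\begin{corollary}
For $k+l\leq n-1$,
$$A(\Psi_{k,l})=\sum\Psi_{i,j}\otimes\Psi_{i',j'},\qquad A(\Psi_{k,l}')=\sum\big(\Psi_{i,j}'\otimes\Psi_{i',j'}+\Psi_{i,j}\otimes\Psi_{i',j'}'\big),$$
where the sums extend over all indices with $2i+j+2i'+j'=2k+l$ and $|j-j'|\leq l\leq j+j'$.
\end{corollary}

\begin{proof}
If $s=yz$ and $t=-y-z$, then $p_j=(y^{j+1}-z^{j+1})/(y-z)$. This gives the Clebsch--Gordan rule
$$p_jp_{j'}=\sum_{r=0}^{\min\{j,j'\}}s^rp_{j+j'-2r}.$$
Together with \eqref{eq:vanishing} and $\nu^2=0$, it is the multiplication table of $\calC^H$, whose transpose is $A$.
\end{proof}

\begin{example}
In $\CC^2$ we have $c_1=\frac{3\pi}2\Gamma_{1,0}^*$ and $c_2=2\pi\Gamma_{2,1}^*$. The polynomial $P_{\Gamma_{2,1}}$ does not involve $r_0$, so $\Gamma_{2,1}$ annihilates $\nu c_1$. Since $P_{\Gamma_{0,0}}=1$, the relations $c_1^2=c_2$ and $\nu^2=0$ yield
$$A(\Gamma_{2,1})=\Gamma_{0,0}\otimes\Gamma_{2,1}+\Gamma_{2,1}\otimes\Gamma_{0,0}+\frac8{9\pi}\,\Gamma_{1,0}\otimes\Gamma_{1,0}.$$
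In the notation of \cite{wannerer14}, $\Gamma_{2q,q}=\Delta_{2q,q}$ and $\Gamma_{1,0}=\Delta_{1,0}+\frac12N_{1,0}$, and we recover the formula for $A(\Delta_{2,1})$ given there.
\end{example}

\end{document}
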